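\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cK{{\mathcal K}}
\newcommand\cS{{\mathcal S}}
\newcommand\bF{{\mathbb F}}
\newcommand\fib{\operatorname{fib}}

\begin{document}

\title{The smallest fibres of the Boolean lattice are cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fibre of a poset is a subset that meets every maximal antichain. In 1987 Lonc and Rival conjectured that every fibre of the Boolean lattice $B_n$ has at least $2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-1$ elements, which is the number of sets comparable to a fixed set of middle size. The best lower bound so far was about $2^{0.376n}$. In this paper we prove the conjecture for every $n$, and we show that these families are the only extremal ones. We also consider the product of $n$ chains with $q$ elements each. For every prime power $q$ we determine the minimum size of a fibre within a factor of two, and for $q\ge 5$ we determine it asymptotically.
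\end{abstract}

\section{Introduction}

Throughout the paper $[n]=\{1,2,\dots,n\}$, and $B_n$ is the power set $2^{[n]}$ ordered by inclusion. The complement of a set $X$ in its ground set is written as $\overline{X}$, and $\overline{\cF}=\{\overline{F}:F\in\cF\}$. For a family $\cF$ of sets, $\cF_{k}$, $\cF_{\le k}$ and $\cF_{\ge k}$ consist of the members of $\cF$ of size exactly $k$, at most $k$ and at least $k$, respectively. Every element of a poset counts as comparable to itself.

\vskip 0.2truecm

The study of antichains in $B_n$ goes back to Sperner \cite{S}, who determined how large they can be. An antichain is \textit{maximal} if every element of the poset is comparable to one of its members. Lonc and Rival \cite{LR} asked how many elements are needed to meet all maximal antichains of a poset, and called a subset that does so a \textit{fibre}. We write $\fib(n)$ for the minimum size of a fibre of $B_n$.

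The simplest fibres are the \textit{cones}. The cone of a set $X$ is
\[
\cC(X)=\{Y\subseteq[n]:\ Y\subseteq X \text{ or } Y\supseteq X\}.
\]
It has $2^{|X|}+2^{n-|X|}-1$ members, and this number is smallest when $X$ lies in a middle level.

\begin{conjecture}[Lonc, Rival \cite{LR}]\label{conj:LR}
For every $n\ge1$ we have $\fib(n)=2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-1$.
\end{conjecture}

The known lower bounds have all been exponentially smaller than the conjectured value. The first exponential one was derived from a result on the chains that lie inside a fibre.

\begin{theorem}[Duffus, Sands, Winkler \cite{DSW}]
Every fibre of $B_n$ contains at least $n!/2^{n-1}$ maximal chains, and $\fib(n)=\Omega(1.25^n)$.
\end{theorem}

\L uczak improved the bound to $\Omega(2^{n/3})$; see the paper of Duffus and Sands \cite{DS}, which studies fibres in general distributive lattices. The strongest bound we are aware of is very recent. It comes from estimating how many maximal chains a family of given size can contain.

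\begin{theorem}[Andoni, Dallant, Kozma, Yu \cite{ADKY}]
We have $\fib(n)\ge 2^{(0.37586-o(1))n}$.
\end{theorem}

It is also shown in \cite{ADKY} that this approach cannot give more than $2^{0.38531n}$.

Our main result confirms Conjecture~\ref{conj:LR} and describes all cases of equality.

\begin{theorem}\label{thm:main}
Let $n\ge 1$ and let $\cF$ be a fibre of $B_n$. Then
\[
|\cF|\ge 2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-1 .
\]
Equality holds if and only if $\cF=\cC(X)$ for a set $X$ of size $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$.
\end{theorem}

The next theorem applies to fibres of any size. It says that every fibre has as many small sets and as many large sets as some cone.

\begin{theorem}\label{thm:profile}
For every fibre $\cF$ of $B_n$ there is an integer $k$ with $0\le k\le n$ such that $|\cF_{\le k}|\ge 2^k$ and $|\cF_{\ge k}|\ge 2^{n-k}$.
\end{theorem}

Finally, we consider the poset $\{0,1,\dots,q-1\}^n$ with the coordinatewise order. Let $\fib_q(n)$ be the minimum size of its fibres, so that $\fib_2(n)=\fib(n)$.

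\begin{theorem}\label{thm:grid}
Let $q$ be a prime power, let $n\ge2$, and put $c=q^{\lfloor n/2\rfloor}+q^{\lceil n/2\rceil}$. Then
\[
\max\{c/2,\ c-(nq)^32^n\}\le \fib_q(n)\le c-1 .
\]
In particular, if $q\ge5$ is fixed and $n\to\infty$, then $\fib_q(n)=(1-o(1))c$.
\end{theorem}

Our method has parallels with two ingredients of Patk\'os's work \cite{P} on forbidden complete multi-level posets. His upper bounds refine the chain partition method of Griggs, Li and Lu \cite{GLL}: every maximal chain is cut at a \textit{marker}, the first set on it that has a prescribed configuration of the family below it. His constructions use the classes of sets whose elements have a given sum modulo $n$, which go back to Graham and Sloane \cite{GS}. We take a class of sets with a given sum, now in a vector space of dimension about $n/2$, and we mark every set that has a member of the class below it. Instead of counting chains, we use the fact that the border between marked and unmarked sets contains a maximal antichain. We then choose the class so that this border avoids a given small family.

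The families of marked sets that arise in this way are known as matroid ports \cite{L}, or as the functions computed by monotone span programs \cite{KW}. Labelling the ground set with vectors over a finite field was used in extremal set theory by Ellis, Ivan and Leader \cite{EIL}. The greedy choice of a subspace that avoids a small set, which we need in Lemma~\ref{lem:key}, is the standard argument for the bound of Bose and Burton \cite{BB}. For the relation between maximal antichains and splittings of $B_n$ into a lower and an upper part, see Ahlswede, Erd\H os and Graham \cite{AEG}. Our proofs do not depend on any of these results.

Section~\ref{sec:lemmas} contains the definitions and the lemmas, and the three theorems are deduced from them in Section~\ref{sec:proofs}.

\section{Preliminary definitions and lemmas}\label{sec:lemmas}

We collect the definitions first.

A subset $\cS$ of a poset is an \textit{up-set} if every element above a member of $\cS$ is also in $\cS$. We allow $\cS$ to be empty or the whole poset. The \textit{border} of $\cS$ consists of the minimal elements of $\cS$ together with the maximal elements of its complement. We call these the \textit{minimal members} and the \textit{maximal non-members} of $\cS$.

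Let $N$ be a finite set and $\cA,\cB\subseteq 2^N$. The pair $(\cA,\cB)$ is \textit{blocking on $N$} if every up-set of $2^N$ has a minimal member in $\cA$ or a maximal non-member in $\cB$. The two trivial up-sets show that in this case $\emptyset\in\cA$ and $N\in\cB$.

For $\cF\subseteq 2^{[n]}$ and $i\in[n]$ we define two families on the ground set $[n]\setminus\{i\}$:
\[
\cF^{-i}=\{F\in\cF: i\notin F\},\qquad \cF^{+i}=\{F\setminus\{i\}: i\in F\in\cF\}.
\]

Let $q$ be a prime power. The \textit{support} of a vector $a\in\bF_q^N$ is the set $\{x\in N:a(x)\ne0\}$, and we write $s\cdot a=\sum_{x\in N}s(x)a(x)$. The \textit{weight} of a family $\cA\subseteq2^N$ is
\[
w_q(\cA)=\sum_{T\in\cA}(q-1)^{|T|},
\]
the number of vectors whose support belongs to $\cA$. Note that $w_2(\cA)=|\cA|$.

Suppose that every $x\in N$ has a \textit{label} $v_x\in\bF_q^r$, and fix a \textit{target} $v\in\bF_q^r$. The \textit{class} $\cG$ of $v$ consists of the supports of those $a\in\bF_q^N$ for which $\sum_x a(x)v_x=v$. For $q=2$ these are the sets whose labels add up to $v$. A set is \textit{marked} if it contains a member of $\cG$. If $\langle X\rangle$ denotes the span of the labels of the elements of $X$, then the marked sets form the up-set
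\[
\cS=\{X\subseteq N: v\in\langle X\rangle\}.
\]

\vskip 0.2truecm

The first lemma is what allows us to work with up-sets instead of antichains.

\begin{lemma}\label{lem:border}
In a finite poset, the border of any up-set contains a maximal antichain.
\end{lemma}

\begin{proof}
Let $\cS$ be an up-set. Let $\cK$ consist of all maximal non-members of $\cS$, together with those minimal members that are not above any maximal non-member. A member of $\cS$ is never below a non-member, so $\cK$ is an antichain.

Every element outside $\cS$ is below or equal to a maximal non-member. Every element $X\in\cS$ is above or equal to a minimal member $T$. Either $T\in\cK$, or $T$ is above a maximal non-member, and then so is $X$. Thus every element is comparable to a member of $\cK$.
\end{proof}

\begin{corollary}\label{cor:pairs}
Let $\cF$ be a fibre of $B_n$.

(i) The pairs $(\cF,\cF)$ and $(\overline{\cF},\overline{\cF})$ are blocking on $[n]$.

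(ii) For every $i\in[n]$ the pair $(\cF^{-i},\cF^{+i})$ is blocking on $[n]\setminus\{i\}$.
\end{corollary}

\begin{proof}
Complementation maps maximal antichains to maximal antichains, so $\overline{\cF}$ is a fibre too, and (i) follows from Lemma~\ref{lem:border}.

For (ii), let $\cS$ be an up-set on $[n]\setminus\{i\}$, and consider the up-set $\{X\subseteq[n]:X\setminus\{i\}\in\cS\}$. It has the same minimal members as $\cS$. Its maximal non-members are the sets $M\cup\{i\}$, where $M$ is a maximal non-member of $\cS$. Now apply (i).
\end{proof}

Next we describe the border of the family of marked sets. Both of its parts satisfy linear conditions, and they lie essentially on opposite sides of level $r$.

\begin{lemma}\label{lem:span}
Let $\cS$ be the up-set of marked sets for the labels $v_x\in\bF_q^r$ $(x\in N)$ and the target $v$.

(i) If $T$ is a minimal member of $\cS$, then $T$ belongs to the class of $v$, and $|T|\le r$.

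(ii) If $M$ is a maximal non-member of $\cS$, then there is a linear functional $\varphi$ on $\bF_q^r$ such that $\varphi(v)=1$ and $\{x\in N:\varphi(v_x)\ne0\}=\overline{M}$. If in addition $\langle N\rangle=\bF_q^r$, then $M\neq N$ and $|M|\ge r-1$.
\end{lemma}

\begin{proof}
A minimal marked set $T$ contains a member of the class, and so it equals that member. Its labels are linearly independent, since otherwise some element could be removed from $T$ without changing $\langle T\rangle$. This proves (i).

To prove (ii), note that $v\notin\langle M\rangle$, so there is a functional $\varphi$ that vanishes on $\langle M\rangle$ and satisfies $\varphi(v)=1$. Let $x\notin M$. By the maximality of $M$ we can write $v=u+\lambda v_x$ with $u\in\langle M\rangle$ and $\lambda\in\bF_q$. Then $\lambda\varphi(v_x)=1$. Hence $\varphi(v_x)\ne0$, and also $\lambda\ne0$, which shows that $v_x$ lies in the span of $\langle M\rangle$ and $v$. Therefore $\langle N\rangle$ has dimension at most $|M|+1$. If $\langle N\rangle=\bF_q^r$, this gives $|M|\ge r-1$, and $M\ne N$ because $N$ is marked.
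\end{proof}

\noindent\textbf{Remark.} The two lemmas already give the order of magnitude of $\fib(n)$. Let $q=2$ and choose the labels and the target independently and uniformly at random. A fixed set is a minimal member with probability at most $2^{-r}$. By a union bound over $\varphi$, it is a maximal non-member with probability at most $2^r2^{-(n+1)}$. Taking $r=\lceil n/2\rceil$ we get $\fib(n)\ge 2^{\lceil n/2\rceil-1}$. To reach the exact value we will choose the labels greedily.

\vskip 0.2truecm

The following lemma is the main step. Its second part uses a parity argument to gain almost a factor of two in the first alternative, at the price of a factor of two in the second.

\begin{lemma}\label{lem:key}
Let $(\cA,\cB)$ be blocking on an $n$-element set $N$, and let $0\le r\le n$.

(i) For every prime power $q$ we have
\[
w_q(\cA_{\le r})\ge q^r\qquad\text{or}\qquad w_q\big(\overline{\cB_{\ge r-1}}\big)\ge q^{n-r+1}.
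\]
In particular, $|\cA_{\le r}|\ge2^r$ or $|\cB_{\ge r-1}|\ge 2^{n-r+1}$.

(ii) We have
\[
|\cA_{\le r}|\ge 2^{r+1}-1\qquad\text{or}\qquad|\cB_{\ge r-1}|\ge 2^{n-r}.
\]
\end{lemma}

\begin{proof}
We begin with an argument that is common to the two parts; in part (ii) we take $q=2$. Let $A_0$ be the set of vectors in $\bF_q^N$ whose support is in $\cA_{\le r}$. Let $B$ be the set of vectors whose support is in $\overline{\cB_{\ge r-1}}$. The set $B$ is closed under multiplication by nonzero scalars, and $0\in B$ because $N\in\cB$.

We are going to choose vectors $s_1,\dots,s_r\in\bF_q^N$ and scalars $\varepsilon_1,\dots,\varepsilon_r\in\bF_q$, one pair at a time. Write $R_j$ for the span of $s_1,\dots,s_j$, with $R_0=\{0\}$, and put
\[
A_j=\{a\in A_{j-1}: s_j\cdot a=\varepsilon_j\}.
\]
We claim that if
\begin{equation}\label{eq:avoid}
s_j\notin B+R_{j-1}\qquad\text{for all } 1\le j\le r,
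\end{equation}
then $A_r$ is nonempty.

As $0\in B$, condition (\ref{eq:avoid}) implies that $s_1,\dots,s_r$ are linearly independent. It also implies that $R_r\cap B=\{0\}$. Indeed, a nonzero vector of $R_r$ has the form $\lambda s_j+u$ with $\lambda\neq0$ and $u\in R_{j-1}$ for some $j$, and if it were in $B$, then $s_j$ would be in $B+R_{j-1}$.

Define the labels and the target by
\[
v_x=(s_1(x),\dots,s_r(x)),\qquad v=(\varepsilon_1,\dots,\varepsilon_r),
\]
and let $\cS$ be the up-set of marked sets. The labels are the columns of a matrix with $r$ independent rows, so they span $\bF_q^r$.

Let $M$ be a maximal non-member of $\cS$, and take $\varphi$ from Lemma~\ref{lem:span} (ii). The vector $(\varphi(v_x))_{x\in N}$ is a linear combination of $s_1,\dots,s_r$, and its support is $\overline{M}\ne\emptyset$. So it is not in $B$. As $|M|\ge r-1$, this means that $M\notin\cB$.

Since $(\cA,\cB)$ is blocking, it follows that $\cS$ has a minimal member $T\in\cA$. By Lemma~\ref{lem:span} (i) we have $|T|\le r$, and $T$ is the support of a vector $a$ with $\sum_xa(x)v_x=v$. Thus $a\in A_0$ and $s_j\cdot a=\varepsilon_j$ for all $j$. So $a\in A_r$, and the claim is proved.

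\vskip 0.2truecm

Suppose that (i) fails, that is, $|A_0|<q^r$ and $|B|<q^{n-r+1}$. For $1\le j\le r$ we have $|B+R_{j-1}|<q^{n-r+1}q^{j-1}\le q^n$, so we can choose $s_j$ in accordance with (\ref{eq:avoid}). Let $\varepsilon_j$ be an element of $\bF_q$ that occurs least often as $s_j\cdot a$ with $a\in A_{j-1}$. Then $|A_j|\le|A_{j-1}|/q$. Hence $|A_r|<1$, contradicting the claim.

\vskip 0.2truecm

Suppose that (ii) fails, that is, $|A_0|\le2^{r+1}-2$ and $|B|<2^{n-r}$. We make our choices so that
\begin{equation}\label{eq:half}
|A_j|\le 2^{r-j+1}-2\qquad\text{for all }0\le j\le r.
\end{equation}
This holds for $j=0$. Let $1\le j\le r$, assume that it holds for $j-1$, and let $\sigma$ be the sum of all vectors in $A_{j-1}$. At least $2^{n-1}$ vectors $s$ satisfy $s\cdot\sigma=0$, while $|B+R_{j-1}|<2^{n-r}2^{j-1}\le2^{n-1}$. So we can choose $s_j\notin B+R_{j-1}$ with $s_j\cdot\sigma=0$.

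The value of $s_j\cdot a$ splits $A_{j-1}$ into two parts. The part with value $1$ has an even number of elements, because $s_j\cdot\sigma=0$. Assume that both parts have at least $2^{r-j+1}-1$ elements. As $|A_{j-1}|\le2^{r-j+2}-2$, both then have exactly $2^{r-j+1}-1$ elements. This number is odd since $j\le r$, which is impossible. So one of the parts has at most $2^{r-j+1}-2$ elements, and we choose $\varepsilon_j$ so that this part is $A_j$.

For $j=r$, inequality (\ref{eq:half}) says that $A_r$ is empty. This again contradicts the claim.
\end{proof}

\section{Proofs}\label{sec:proofs}

We deal with the constructions first. In any poset, the elements comparable to a fixed element form a fibre, by the definition of a maximal antichain.

\begin{itemize}
\item
For Theorem~\ref{thm:main}, take $\cC(X)$ with $|X|=\lfloor n/2\rfloor$ or $|X|=\lceil n/2\rceil$. It has $2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-1$ members.
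\item
For Theorem~\ref{thm:grid}, take all points comparable to a point that has $\lfloor n/2\rfloor$ coordinates equal to $q-1$ and all other coordinates equal to $0$. There are $q^{\lfloor n/2\rfloor}+q^{\lceil n/2\rceil}-1$ of them.
\end{itemize}

It remains to prove the lower bounds and to identify the extremal fibres. In the first two proofs, Lemma~\ref{lem:key} is applied with $q=2$ to the pairs of Corollary~\ref{cor:pairs}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=1$ both elements of $B_1$ form maximal antichains on their own, so the only fibre is $B_1=\cC(\emptyset)$. Let $n\ge2$ and $m=\lfloor n/2\rfloor$, and let $\cF$ be a fibre with
\begin{equation}\label{eq:small}
|\cF|\le 2^m+2^{n-m}-1 .
\end{equation}
We have to show that $\cF$ is the cone of a set of size $m$ or $n-m$.

By (\ref{eq:small}) we have $|\cF|<2^{n-m+1}$. So if we apply Lemma~\ref{lem:key} (ii) with $r=m-1$ to $(\cF,\cF)$ and to $(\overline{\cF},\overline{\cF})$, the second alternative fails both times. We obtain
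\begin{equation}\label{eq:outer}
|\cF_{\le m-1}|\ge 2^m-1\qquad\text{and}\qquad|\cF_{\ge n-m+1}|\ge2^m-1 .
\end{equation}

\vskip 0.2truecm

\noindent\textsc{Case I.} $n=2m$.

Since $|\cF|<2^{m+1}$, Lemma~\ref{lem:key} (i) with $r=m$ gives $|\cF_{\le m}|\ge2^m$. Together with the second inequality of (\ref{eq:outer}) this yields $|\cF|\ge2^{m+1}-1$, which is the required bound. By (\ref{eq:small}) equality holds, and so $|\cF_{\le m}|=2^m$. The same argument for $\overline{\cF}$ shows that $|\cF_{\ge m}|=2^m$. Consequently $\cF_m$ consists of a single set $X$.

Let $i\in[n]$, and apply Lemma~\ref{lem:key} (i) with $r=m$ to the pair $(\cF^{-i},\cF^{+i})$, whose ground set has $2m-1$ elements. It says that at least $2^m$ members of $\cF_{\le m}$ avoid $i$, or at least $2^m$ members of $\cF_{\ge m}$ contain $i$. In other words, all members of $\cF_{\le m}$ avoid $i$, or all members of $\cF_{\ge m}$ contain $i$.

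The set $X$ belongs to both of these families. It rules out the first possibility when $i\in X$, and the second when $i\notin X$. Therefore every member of $\cF_{\ge m}$ contains $X$, and every member of $\cF_{\le m}$ is contained in $X$. So $\cF\subseteq\cC(X)$, and the two families have the same size.

\vskip 0.2truecm

\noindent\textsc{Case II.} $n=2m+1$.

Lemma~\ref{lem:key} (i) with $r=m+1$ shows that $|\cF_{\le m+1}|\ge2^{m+1}$ or $|\cF_{\ge m}|\ge2^{m+1}$. Replacing $\cF$ by $\overline{\cF}$ interchanges these two inequalities, so we may assume the second one. Together with the first inequality of (\ref{eq:outer}) it yields $|\cF|\ge2^{m+1}+2^m-1$, which is the required bound. By (\ref{eq:small}) equality holds, and so
\begin{equation}\label{eq:odd}
|\cF_{\le m-1}|=2^m-1\qquad\text{and}\qquad|\cF_{\ge m}|=2^{m+1}.
\end{equation}

Assume first that $m\ge2$, and let $X$ be the intersection of all members of $\cF_{\ge m}$. Since $X$ has at least $2^{m+1}$ supersets, we have $|X|\le m$. Fix $i\notin X$. Let $a$ be the number of members of $\cF_{\le m-1}$ that contain $i$, and let $b$ be the number of members of $\cF_{\ge m}$ that avoid $i$. By the choice of $i$ we have $b\ge1$. We apply Lemma~\ref{lem:key} twice to the pair $(\cF^{-i},\cF^{+i})$, whose ground set has $2m$ elements, and use (\ref{eq:odd}) to count.

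\begin{enumerate}
\item
Take part (i) with $r=m$. The second alternative fails, because $|(\cF^{+i})_{\ge m-1}|=2^{m+1}-b<2^{m+1}$. Therefore
\[
2^m\le|(\cF^{-i})_{\le m}|\le(2^m-1-a)+b,
\]
that is, $b\ge a+1$.
\item
Take part (ii) with $r=m-1$. The second alternative fails, because $|(\cF^{+i})_{\ge m-2}|\le a+(2^{m+1}-b)<2^{m+1}$ by the previous step. Therefore
\[
2^m-1\le|(\cF^{-i})_{\le m-1}|=2^m-1-a,
\]
that is, $a=0$.
\end{enumerate}

This holds for all $i\notin X$, so every member of $\cF_{\le m-1}$ is a subset of $X$. Hence $2^{|X|}\ge2^m-1$, and as $m\ge2$, we get $|X|=m$. Again $\cF\subseteq\cC(X)$, and the two families have the same size.

Finally, let $m=1$, so that $n=3$ and $|\cF|=5$. The families $\{\emptyset\}$, $\{[3]\}$ and $\{\{i\},[3]\setminus\{i\}\}$ for $i=1,2,3$ are five disjoint maximal antichains, so $\cF$ has exactly one member in each of them. The two middle levels are maximal antichains as well, so $\cF$ contains either one or two singletons. If $\{i\}$ is its only singleton, then $\cF=\cC(\{i\})$. If it contains $\{i\}$ and $\{j\}$, then $\cF=\cC(\{i,j\})$.
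\end{proof}

\vskip 0.3truecm

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $k$ be the largest integer with $0\le k\le n$ and $|\cF_{\le k}|\ge2^k$. It exists because $\emptyset\in\cF$. If $k=n$, then $|\cF_{\ge k}|\ge1$ because $[n]\in\cF$. If $k<n$, then the first alternative of Lemma~\ref{lem:key} (i) fails for $r=k+1$, and the second one states that $|\cF_{\ge k}|\ge2^{n-k}$.
\end{proof}

\vskip 0.3truecm

For products of chains we cut every coordinate at a random threshold. The weights in Lemma~\ref{lem:key} then cancel the probabilities with which the points of the fibre appear.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:grid}]
Let $\cF$ be a fibre of $\{0,1,\dots,q-1\}^n$, and let $\theta\in\{1,\dots,q-1\}^n$. For $T,M\subseteq[n]$ define the points $x^T$ and $y^M$ by
\[
x^T_i=\begin{cases}\theta_i&\text{if }i\in T,\\0&\text{if }i\notin T,\end{cases}
\qquad\qquad
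y^M_i=\begin{cases}q-1&\text{if }i\in M,\\\theta_i-1&\text{if }i\notin M.\end{cases}
\]
Put $\cA=\{T:x^T\in\cF\}$ and $\cB=\{M:y^M\in\cF\}$. For an up-set $\cS$ of $B_n$, the points $x$ with $\{i:x_i\ge\theta_i\}\in\cS$ form an up-set of the product. Its minimal members are the points $x^T$ with $T$ a minimal member of $\cS$. Its maximal non-members are the points $y^M$ with $M$ a maximal non-member of $\cS$. So by Lemma~\ref{lem:border} the pair $(\cA,\cB)$ is blocking on $[n]$.

Write $\alpha_r=w_q(\cA_{\le r})$ and $\beta_r=w_q\big(\overline{\cB_{\ge n-r}}\big)$. Both are nondecreasing in $r$. In this notation Lemma~\ref{lem:key} (i) reads
\begin{equation}\label{eq:alt}
\alpha_r\ge q^r\qquad\text{or}\qquad\beta_{n-r+1}\ge q^{n-r+1}\qquad\qquad(0\le r\le n).
\end{equation}
Let $h=\lceil n/2\rceil+1$, and note that $h\le n$ and $c\le q^h$. We claim that
\begin{equation}\label{eq:sum}
\alpha_h+\beta_h\ge c .
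\end{equation}
We may assume that $\alpha_h<q^h$ and $\beta_h<q^h$, since otherwise (\ref{eq:sum}) is clear. Then (\ref{eq:alt}) with $r=n-h+1=\lfloor n/2\rfloor$ gives $\alpha_{\lfloor n/2\rfloor}\ge q^{\lfloor n/2\rfloor}$. So there is a $k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$ with $\alpha_k\ge q^k$ and $\alpha_{k+1}<q^{k+1}$. Using (\ref{eq:alt}) with $r=k+1$ we get $\beta_{n-k}\ge q^{n-k}$. Hence $\alpha_h+\beta_h\ge q^k+q^{n-k}=c$.

Now choose $\theta$ uniformly at random. Let $\cF'$ be the set of points of $\cF$ with at most $h$ coordinates different from $0$. Let $\cF''$ be the set of points of $\cF$ with at most $h$ coordinates different from $q-1$. A point of $\cF'$ can be equal to $x^T$ only if $T$ is the set of its nonzero coordinates. It is then equal to $x^T$ with probability $(q-1)^{-|T|}$, and in that case it contributes $(q-1)^{|T|}$ to $\alpha_h$. So the expected value of $\alpha_h$ is $|\cF'|$. In the same way the expected value of $\beta_h$ is $|\cF''|$. By (\ref{eq:sum}),
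\[
c\le|\cF'|+|\cF''|\le|\cF|+|\cF'\cap\cF''| .
\]
This gives $|\cF|\ge c/2$ at once.

A point of $\cF'\cap\cF''$ has at most $2h-n\le3$ coordinates outside $\{0,q-1\}$. The number of such points is at most
\[
2^n\sum_{j=0}^3\binom{n}{j}(q-2)^j\le2^n\big(1+n(q-2)\big)^3\le(nq)^32^n ,
\]
and so $|\cF|\ge c-(nq)^32^n$. For fixed $q\ge5$ the subtracted term is $o(c)$, since $c\ge q^{n/2}$ and $\sqrt q>2$.
\end{proof}

\end{document}
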